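\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Consensus Algorithms under Relative Errors:\\ An Exact Stability Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear consensus algorithms with $N\geq 3$ agents and an arbitrary chain of stochastic matrices are considered. We determine exactly how accurately the weights must be known in order to fix the limiting behavior. Let every weight at time $t$ carry a relative error of at most $\delta(t)$. Then consensus is preserved for all chains if and only if $\sum_t \exp(-K\delta(t)^{-1/(N-2)})$ is finite for some $K$. For monotone errors this means $\delta(t)=O((\log t)^{-(N-2)})$, whereas the classical approximation lemma requires summable errors. The same condition is necessary and sufficient for the preservation of multiple consensus, and of the asymptotic behavior of every trajectory. Having at least $c$ jets in Sonin's decomposition obeys the same law with $N-c$ in place of $N-2$. In particular, no condition of infinite flow type characterizes consensus for general chains. The proof rests on a sharp, horizon-free inequality for martingales that take boundedly many values. The results are extended to continuous time.
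\end{abstract}

\section{Introduction}

A central aim in the theory of distributed averaging is to read the limiting behavior of the system
\begin{equation}
 x(t+1)=A(t)x(t),\qquad t\geq 0,
\label{model}
\end{equation}
from its weights. Here $x(t)\in\mathbb{R}^N$ lists the states of $N$ agents, and $A=\{A(t)\}$ is a chain of row-stochastic matrices with entries $a_{ij}(t)$. The chain is \textit{ergodic} if all states approach a common limit for every initial time and initial state (consensus). It is \textit{class-ergodic} if each state always has a limit (multiple consensus). Sufficient conditions have been obtained from uniform connectivity and from various forms of reciprocity \cite{CS,JLM,Moreau,HT,TNprod}.

For completely arbitrary chains, the main structural result is Sonin's Decomposition-Separation (D-S) Theorem \cite{Sonin}, which completes work of Kolmogorov, Blackwell and Cohn. It splits the agents into finitely many moving groups, called \textit{jets}, each of which reaches agreement, and a remainder of vanishing influence. Bolouki and Malham\'e \cite{BM} used it to characterize ergodicity and class-ergodicity within the Class $\mathcal{P}^*$ of Touri and Nedi\'c \cite{TNprod}, where the remainder is absent. Their condition, the infinite jet-flow property, asks that certain sums of weights diverge. Like the other conditions just mentioned, it depends only on the orders of magnitude of the weights.

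Any attempt to go beyond Class $\mathcal{P}^*$ meets the following question: \textit{how much information about the weights decides the limiting behavior of a general chain?} This is also the question of whether consensus survives rounding and modeling errors. The standard answer, used throughout \cite{BM}, is the $l_1$-approximation lemma \cite{Hajnal,TNapprox}, a relative of Levinson's theorem \cite{Levinson}. It states that nothing changes when the errors are summable. For relative errors, the usual comparison of likelihoods relaxes summability to square summability.

In this paper, we answer the question exactly for relative errors. Errors as large as $(\log t)^{-(N-2)}$ leave the asymptotic behavior of every trajectory unchanged, and no larger monotone bound does. More generally, we give a necessary and sufficient series test for arbitrary error sequences, and one such test for each possible number of jets. No connectivity, reciprocity, rate of mixing or lower bound on the weights is assumed. We do not obtain a test for the ergodicity of an individual chain. We determine the precision with which any such test has to examine the weights.

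The exponent $N-2$ is known from the finite-horizon \textit{coin problem} for branching programs \cite{BV,Steinberger,CGR,SVW}, and our examples adapt the constructions used there. The exact infinite-horizon criteria require an estimate in which the horizon does not appear. Section \ref{coin} makes the comparison precise.

We use the following notation. The state transition matrix is $\Phi_A(t,s)=A(t-1)\cdots A(s)$, with $\Phi_A(s,s)=I$. The $i$th row of a matrix $X$ is $X_i$, and $\mathbf{e}_k$ is the $k$th unit row vector. The maximum norm and its induced matrix norm are both written $\|\cdot\|_\infty$, and $\osc(x)=\max_i x_i-\min_i x_i$. For a row vector $y$ of length at least two, $|y|=\frac12\sum_k|y_k|$. Unless stated otherwise, $C$ is a constant that depends only on $N$ and may change from line to line.

Section \ref{results} states the main theorems. Section \ref{variation} proves the martingale inequality. Sufficiency and necessity of the series test are established in Sections \ref{sufficiency} and \ref{necessity}. Section \ref{previous} relates the results to earlier work, Section \ref{continuous} treats continuous time, and Section \ref{conclusion} concludes.

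\section{Relative Errors and the Rank of a Chain}
\label{results}

\begin{definition}
Let $\delta=\{\delta(t)\}$ be a sequence in $[0,1]$. Chains $A$ and $B$ of stochastic matrices are \textit{$\delta$-close} if
\[
 e^{-\delta(t)}a_{ij}(t)\leq b_{ij}(t)\leq e^{\delta(t)}a_{ij}(t),\qquad \forall i,j,t.
\]
\end{definition}

\begin{definition}
For an integer $n\geq1$, the sequence $\delta$ satisfies \textit{condition $(S_n)$} if
\begin{equation}
 \sum_{t=0}^{\infty}\exp\big(-K\delta(t)^{-1/n}\big)<\infty\quad\text{for some }K>0,
\label{series}
\end{equation}
where terms with $\delta(t)=0$ are zero. Every sequence satisfies $(S_0)$.
\end{definition}

Clearly $(S_n)$ implies $(S_{n-1})$. If $\delta$ is non-increasing, then $t+1$ times the term of index $t$ in (\ref{series}) is bounded by the sum. It follows that, for such sequences, $(S_n)$ is equivalent to $\delta(t)=O((\log t)^{-n})$.

\begin{definition}
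A \textit{trajectory} of $A$ is a solution of (\ref{model}) started at any time. Identify two bounded sequences in $\mathbb{R}^N$ when their difference tends to zero, and use the norm $\|x\|=\limsup_t\|x(t)\|_\infty$. The trajectories then form a linear subspace $\X(A)$, whose dimension $r(A)\leq N$ is the \textit{rank} of $A$. Chains $A$ and $B$ are \textit{asymptotically equivalent} if $\X(A)=\X(B)$.
\end{definition}

Thus equivalence means that each trajectory of either chain is asymptotic to a trajectory of the other. A chain is ergodic if and only if its rank is one. It is class-ergodic if and only if all elements of $\X(A)$ converge. Equivalent chains share both properties, and they have the same consensus clusters, fixed or moving. For large initial times, $r(A)$ is the number of non-vanishing jets in the D-S Theorem; see \cite[Section VI]{BM} and \cite{BMSM}, where the rank is studied. We use this last fact only for interpretation.

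\begin{theorem}
\label{main}
Let $N\geq3$. For any sequence $\delta$ in $[0,1]$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\delta$ satisfies $(S_{N-2})$.
\item Any two $\delta$-close chains are asymptotically equivalent.
\item Every chain that is $\delta$-close to an ergodic chain is ergodic.
\item Every chain that is $\delta$-close to a class-ergodic chain is class-ergodic.
\end{enumerate}
\end{theorem}

Each additional jet lowers the required precision by one power of the logarithm.

\begin{theorem}
\label{rank}
Let $2\leq c\leq N$. For any sequence $\delta$ in $[0,1]$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\delta$ satisfies $(S_{N-c})$.
\item If $r(A)\geq c$ and $B$ is $\delta$-close to $A$, then $A$ and $B$ are asymptotically equivalent.
\item If $r(A)\geq c$ and $B$ is $\delta$-close to $A$, then $r(B)\geq c$.
\end{enumerate}
\end{theorem}

In both theorems, (i) remains necessary when only chains with diagonal entries at least $1/2$ and positive entries at least $1/6$ are admitted.

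We shall detect the rank as follows.

\begin{definition}
A \textit{$c$-frame} of $A$ is a sequence $X(t)=\Phi_A(t,s)Y$, $t\geq s$, where $Y$ is an $N\times c$ row-stochastic matrix. Its \textit{defect} is $\sup_{t\geq s}\max_k\,(1-\max_i X_{ik}(t))$.
\end{definition}

The column maxima of a frame are non-increasing in $t$. Hence a frame may be restarted at any later time without changing its defect. The next lemma is a form of the classical compactness argument of Blackwell \cite{Blackwell}.

\begin{lemma}
\label{frames}
If a $c$-frame has defect $\eta<1/2$, then $\|X(t)y\|_\infty\geq(1-2\eta)\|y\|_\infty$ for all $t$ and all $y\in\mathbb{R}^c$, and so $r(A)\geq c$. Conversely, if $r(A)\geq c$, there are $c$-frames of arbitrarily small defect.
\end{lemma}

\begin{IEEEproof}
For the first claim, choose $k$ maximizing $|y_k|$ and use a row with $X_{ik}(t)\geq1-\eta$.

For the second, choose $t_m\to\infty$ such that $\Phi_A(t_m,s)\to Q(s)$ for every $s$. After passing to a subsequence, $Q(t_m)\to Q$. Taking limits in $Q(s)=Q(t_m)\Phi_A(t_m,s)$ gives $Q(s)=QQ(s)$, and then $Q=Q^2$. Along $\{t_m\}$, every trajectory therefore converges to a vector in the range of $Q$. Since $\|x(t)\|_\infty$ is non-increasing, this vector is zero only if $x(t)\to0$. Thus $Q$ has rank at least $r(A)\geq c$.

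The rank of the idempotent $Q$ is the multiplicity of its eigenvalue $1$, which is its number of recurrent classes. Divide these classes into $c$ non-empty groups, and let $Y$ be the matrix of absorption probabilities. Then $QY=Y$, and each column of $Y$ contains a $1$. The column maxima of the frame $\Phi_A(t,t_m)Y$ decrease to those of $Q(t_m)Y$, and these tend to $1$ as $m\to\infty$.
\end{IEEEproof}

\section{A Variation Inequality for Finite Markov Chains}
\label{variation}

In this section, $Z_0,\ldots,Z_T$ is an inhomogeneous Markov chain with finitely many states at each time and a fixed initial state. A \textit{point} is a pair (time, state), and a \textit{layer} is the set of points with a given time. Let $h$ be a function on the points with values in $[0,1]$, or in the set of probability vectors of length $c$. Assume that $h$ is harmonic: its value at each point before time $T$ is the expectation of its value one step later. Put
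\[
 M_u=h(u,Z_u),\qquad v_u=\E|M_{u+1}-M_u|.
\]
Then $M$ is a martingale, and any two of its values differ by at most $1$. We also fix numbers $L(u)$, possibly infinite, with
\begin{equation}
 L(u)\geq L_0\geq1,\qquad \sum_u e^{-L(u)}\leq1.
\label{L}
\end{equation}
Our aim is to bound $\sum_u v_uL(u)^{-n}$ independently of $T$, with the convention $L(u)^0=1$. We first observe $M$ only at its visits to a set of points, and then enlarge this set by one point per layer at a time.

\begin{definition}
A \textit{gate} is a set $G$ of points containing the first and last layers. Its \textit{width} is the largest number of points outside $G$ in one layer. Consecutive visits of the chain to $G$ divide $\{0,\ldots,T-1\}$ into intervals $\xi=[\xi^-,\xi^+)$, called \textit{excursions}. The excursion containing $u$ is $\xi_u$. For a set $S$ of times, let $\xi^S=\min(\xi\cap S)$ and
\[
 D_G(S)=\E\sum_{\xi:\,\xi\cap S\neq\emptyset}|M_{\xi^+}-M_{\xi^S}|.
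\]
We write $D_G$ when $S=\{0,\ldots,T-1\}$.
\end{definition}

If $G$ has width zero, then $D_G(S)=\sum_{u\in S}v_u$. A copy of the chain started outside $G$ is called \textit{alive} until it enters $G$. Its \textit{final value} is the value of $h$ at the point of entry.

\begin{lemma}
\label{twocopies}
Let $(t,o_t)$, $t\in I$, be points outside a gate $G$, at distinct times. Start two independent copies of the chain at $(t,o_t)$, and denote their final values by $F,F'$. Let $R$ be the first time $t'>t$ in $I$ at which both copies are alive and at $o_{t'}$, with $R=\infty$ if there is none. Put
\[
 \gamma_t=\E\big[|F-F'|\,1_{\{R=\infty\}}\big].
\]
Let $\sigma\geq t$ be a stopping time of the first copy that does not exceed its next visit to $G\cup\{(t',o_{t'}):t'\in I\}$. Then $\E|M_\sigma-M_t|\leq\gamma_t$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal{F}_\sigma$ be the history of the first copy up to $\sigma$. Since $\sigma\leq R$, the intersection of an event in $\mathcal{F}_\sigma$ with $\{R=t'\}$ is determined by the two paths up to time $t'$. Given these paths, $F$ and $F'$ have the same mean on $\{R=t'\}$. Therefore
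\[
 \E\big[(F-F')1_{\{R=\infty\}}\,\big|\,\mathcal{F}_\sigma\big]=\E[F-F'\,|\,\mathcal{F}_\sigma]=M_\sigma-M_t .
\]
Now apply Jensen's inequality.
\end{IEEEproof}

In the next two lemmas, $C$ depends only on $n$.

\begin{lemma}
\label{refine}
Let $G$ have width at most $n$, where $n\geq1$. There are a gate $G'\supseteq G$ of width at most $n-1$ and integers $H(\xi)\geq1$, determined by the path during each excursion $\xi$ of $G$, with the following properties.
\begin{enumerate}[(a)]
\item $\E(H(\xi_u)-2\ell)_+\leq Ce^{-\ell}$ for all $u$ and all $\ell\geq0$.
\item For every $S$, and for either of the choices $\xi^\circ=\xi^-$ and $\xi^\circ=\xi^S$,
\[
 D_{G'}(S)\leq 8n\,\E\sum_{\xi\cap S\neq\emptyset}H(\xi)\,|M_{\xi^+}-M_{\xi^\circ}|.
\]
\item If $\Prob(\xi_0^+=T)\geq1/2$, one can arrange that $H\leq2$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
\textit{Step 1: Construction.} Let $t_1$ be the first time with a point outside $G$, and let $\nu_1$ be a probability distribution on those points. If there is no such time, no epochs are formed below.

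Given $t_r$ and $\nu_r$, let $Z^r$ be an independent copy of the chain started at time $t_r$ with law $\nu_r$. Let $t'$ be the first time at which $Z^r$ is alive with probability less than $1/2$. We call $I_r=[t_r,t')$ the $r$th \textit{epoch}. If this probability is positive, let $t_{r+1}=t'$, and let $\nu_{r+1}$ be the law of $Z^r_{t'}$ given survival. Otherwise, let $t_{r+1}$ be the first time from $t'$ on with a point outside $G$, if there is one, and choose $\nu_{r+1}$ arbitrarily on those points. The epochs cover all layers not contained in $G$, and
\begin{equation}
 \Prob(Z^r\text{ is alive at }t_{r+j})\leq2^{-j}.
\label{survival}
\end{equation}
For each $t\in I_r$ we can choose a state $o_t$, called \textit{home}, such that
\begin{equation}
 \mu_t:=\Prob(Z^r\text{ is alive at }t,\ Z^r_t=o_t)\geq\frac1{2n}.
\label{home}
\end{equation}
Let $G'$ consist of $G$ and the points $(t,o_t)$. Let $H(\xi)$ be one plus the number of epochs in which $\xi$ visits home.

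In case (c), with $T\geq2$, take for $\nu_1$ the law of $Z_1$ given $(1,Z_1)\notin G$. There is then only one epoch, which proves (c).

\textit{Step 2: Proof of (a).} For $t\in I_r$ and $j\geq1$, let $q_t(j)$ be the probability that the chain started at $(t,o_t)$ makes no further home visit in $I_r$ and is alive at $t_{r+j}$. Decomposing (\ref{survival}) by the last home visit in $I_r$ gives $\sum_{t\in I_r}\mu_tq_t(j)\leq2^{-j}$.

Let $\Gamma(r,j)$ be the event that some excursion visits home in $I_r$ and is still outside $G$ at $t_{r+j}$. By the same decomposition and (\ref{home}), whatever the starting point,
\begin{equation}
 \Prob(\Gamma(r,j))\leq\sum_{t\in I_r}q_t(j)\leq2n\,2^{-j}.
\label{Gamma}
\end{equation}
Let $\rho$ be the number of epochs that start no later than $u$. Suppose that $H(\xi_u)\geq j+2$, and let $I_r$ contain the first home visit of $\xi_u$. Then $\xi_u$ is still outside $G$ at $t_{r+j}$. If $r\leq\rho$, the event $\Gamma(r,\max\{j,\rho-r\})$ occurs. If $r>\rho$, the first home visit takes place at a stopping time after $u$, and we apply (\ref{Gamma}) from there. Hence
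\[
 \Prob(H(\xi_u)\geq j+2)\leq2n\Big(\sum_{d\geq0}2^{-\max\{j,d\}}+2^{-j}\Big)=2n(j+3)2^{-j}.
\]
Summing this tail proves (a).

\textit{Step 3: Proof of (b).} Define
\[
 p_t=\Prob\big(Z_t=o_t,\ S\cap[\xi_t^-,t)\neq\emptyset\big).
\]
Let $w_t=\E|M_\sigma-M_t|$ for the chain started at $(t,o_t)$, where $\sigma$ is its next visit to $G'$.

Consider the excursions of $G'$ that meet $S$ and lie inside an excursion $\xi$ of $G$. The first contains $\xi^S$. By conditional Jensen's inequality at time $\xi^S$, its expected contribution to $D_{G'}(S)$ is at most that of $|M_{\xi^+}-M_{\xi^S}|$, and hence at most twice that of $|M_{\xi^+}-M_{\xi^\circ}|$. Each of the others starts at home at some time $t>\xi^S$. Its conditional expected contribution is at most $2w_t$, by the triangle inequality and Jensen's inequality. Thus
\begin{equation}
 D_{G'}(S)\leq2\,\E\sum_{\xi\cap S\neq\emptyset}|M_{\xi^+}-M_{\xi^\circ}|+2\sum_tp_tw_t.
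\label{split}
\end{equation}

Fix $r$, and let $F^r$ be the final value of $Z^r$. Say that an excursion $\xi$ with $\xi\cap S\neq\emptyset$ \textit{encounters} $Z^r$ at $t\in I_r$ if $\xi^S<t<\xi^+$, the copy $Z^r$ is alive at $t$, and $Z_t=Z^r_t=o_t$. An encounter at $t$ is determined by the two paths up to $t$, and has probability $p_t\mu_t$. Put
\[
 \Xi_r=\E\sum_{\xi\text{ encounters }Z^r}|M_{\xi^+}-F^r|.
\]
Decompose each term by the \textit{last} encounter of that excursion. Lemma \ref{twocopies}, with $I=I_r$, gives
\[
 \Xi_r=\sum_{t\in I_r}p_t\mu_t\gamma_t\geq\frac1{2n}\sum_{t\in I_r}p_tw_t.
\]
Now decompose by the \textit{first} encounter instead. Given the past at that time, $M_{\xi^+}$ and $F^r$ have the same law, and $M_{\xi^\circ}$ is known. The triangle inequality gives
\[
 \Xi_r\leq2\,\E\sum_{\xi\cap S\neq\emptyset}1_{\{\xi\text{ visits home in }I_r\}}\,|M_{\xi^+}-M_{\xi^\circ}|.
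\]
Summing over $r$ and substituting in (\ref{split}) proves (b).
\end{IEEEproof}

\begin{lemma}
\label{weighted}
Let $G$ have width at most $n$, and put $W=\sum_uv_uL(u)^{-n}$.
\begin{enumerate}[(a)]
\item $W\leq C(D_G+1/L_0)$.
\item If $n\geq1$ and $M$ is constant from time $\xi_0^+$ on, then $W\leq C/L_0$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
If $n=0$, then $W=D_G$. Let $n\geq1$, and take $G'$ and $H$ from Lemma \ref{refine}. If $S$ has at most $e^\ell$ elements, where $\ell\geq1$, the choice $\xi^\circ=\xi^S$ gives
\[
 D_{G'}(S)\leq16n\ell D_G(S)+8n\sum_{u\in S}\E(H(\xi_u)-2\ell)_+\leq C\ell\,(D_G(S)+1).
\]
Apply this estimate $n-1$ times, starting from $G'$ and ending with a gate of width zero. We obtain
\begin{equation}
 \sum_{u\in S}v_u\leq C\ell^{\,n-1}(D_{G'}(S)+1).
\label{crude}
\end{equation}

For $m\geq1$, let $\ell_m=2^mL_0$ and $S_m=\{u:L(u)<\ell_m\}$. By (\ref{L}), $S_m$ has at most $e^{\ell_m}$ elements. Hence (\ref{crude}) yields
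\[
 W\leq2^n\sum_m\ell_m^{-n}\sum_{u\in S_m}v_u\leq C\sum_m\frac{D_{G'}(S_m)+1}{\ell_m}.
\]
Let $L(\xi)=\min_{u\in\xi}L(u)$. The sum of $1/\ell_m$ over those $m$ for which $\xi$ meets $S_m$ is at most $2/L(\xi)$. Lemma \ref{refine}(b), now with $\xi^\circ=\xi^-$, therefore gives
\begin{equation}
 W\leq\frac{C}{L_0}+C\,\E\sum_\xi\frac{H(\xi)}{L(\xi)}\,|M_{\xi^+}-M_{\xi^-}|.
\label{HL}
\end{equation}
In case (b), only $\xi_0$ contributes, and $\E H(\xi_0)\leq C$. For (a), use $H(\xi)/L(\xi)\leq2+(H(\xi)-2L(\xi))_+/L_0$ in (\ref{HL}), together with
\[
 \E\sum_\xi(H(\xi)-2L(\xi))_+\leq\sum_u\E(H(\xi_u)-2L(u))_+\leq C\sum_ue^{-L(u)}\leq C.
\]
\end{IEEEproof}

The next proposition is our main estimate. It shows that $c$ well separated classes remove $c$ powers of $L$, and that the bound is small when the separation is good.

\begin{proposition}
\label{anchored}
Suppose that each layer has $N$ points, and that $h$ takes values in the probability vectors of length $c$, where $2\leq c\leq N$. Let $\eta\leq1/4$. Assume that each layer contains, for each $k$, a point with $h_k\geq1-\eta$. Then, from every starting point,
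\[
 \sum_uv_uL(u)^{-(N-c)}\leq C(\eta+1/L_0).
\]
\end{proposition}

\begin{IEEEproof}
Put $n=N-c$, and call a point an \textit{anchor} if $h_k\geq1-\eta$ there for some $k$. Let $W^*$ be the largest value of the sum over all starting points in all layers, and let $W^a$ be the largest value over all anchors. Both are finite.

We shall stop the chain by sending it to additional frozen states, on which $h$ keeps its value. These states are always placed in the gate, so their number is irrelevant.

First start at a point that is not an anchor, which requires $n\geq1$, and stop at the first anchor. The anchors, the frozen states and the two extreme layers form a gate of width at most $n$. Lemma \ref{weighted}(b) and the Markov property give
\begin{equation}
 W^*\leq C/L_0+W^a.
\label{Wstar}
\end{equation}

Next start at an anchor with $h_k\geq1-\eta$, and stop when $h_k<1/2$. The martingale $1-h_k(u,Z_u)$ is non-negative and has mean at most $\eta$. So the chain is stopped with probability at most $2\eta\leq1/2$. Let $G$ consist of the points with $h_k<1/2$, the frozen states and the extreme layers. Each layer has at least $c-1$ anchors for the other coordinates, so $G$ has width at most $n+1$.

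Since $|h-\mathbf{e}_k|=1-h_k$, the stopped martingale has $D_G\leq2\eta$. Parts (b) and (c) of Lemma \ref{refine} provide a gate $G'$ of width at most $n$ with $D_{G'}\leq32(n+1)\eta$. Lemma \ref{weighted}(a) and the Markov property now give
\[
 W^a\leq C(\eta+1/L_0)+2\eta W^*.
\]
Combine this with (\ref{Wstar}) and $2\eta\leq1/2$.
\end{IEEEproof}

\begin{proposition}
\label{scalar}
If each layer has $N\geq2$ points and $h$ takes values in $[0,1]$, then $\sum_uv_uL(u)^{-(N-2)}\leq C$.
\end{proposition}

\begin{IEEEproof}
The intervals $[\min h(u,\cdot),\max h(u,\cdot)]$ are nested and grow with $u$. Let $d_u$ be their lengths. Put $u_0=T$. As long as $d_{u_j}>0$, let $u_{j+1}$ be the largest $u<u_j$ with $d_u<\frac34d_{u_j}$. If there is none, put $u_{j+1}=-1$ and stop.

On the layers $u_{j+1}<u\leq u_j$, rescale $h$ affinely so that its interval at time $u_j$ is $[0,1]$. The pair $(h,1-h)$ then satisfies Proposition \ref{anchored} with $c=2$ and $\eta=1/4$. So the steps between these layers contribute at most $Cd_{u_j}$. The one preceding step contributes at most $d_{u_j}$. Finally, $d_{u_j}\leq(3/4)^j$.
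\end{IEEEproof}

This estimate has an intrinsic form, in which neither a Markov chain nor the numbers $L(u)$ appear.

\begin{theorem}
\label{martingale}
Let $\{M_t\}_{t\geq0}$ be a martingale in $[0,1]$ that takes at most $N\geq2$ values at each time, and let $v_t=\E|M_{t+1}-M_t|$. Then
\[
 \sum_{t:\,v_t>0}\frac{v_t}{\log^{N-2}(e/v_t)}\leq C.
\]
\end{theorem}

\begin{IEEEproof}
It suffices to treat a finite horizon. The Markov chain with the same laws of consecutive pairs $(M_t,M_{t+1})$ is a martingale with the same $v_t$. After adding duplicate states, Proposition \ref{scalar} applies to it from each initial value.

Let $v_{(1)}\geq v_{(2)}\geq\cdots$ be the increments in decreasing order, and put $L=2\log(k+1)$ at the time of $v_{(k)}$. This choice satisfies (\ref{L}), so
\[
 \sum_k\frac{v_{(k)}}{\log^{N-2}(k+1)}\leq C.
\]
In particular $kv_{(k)}\leq C\log^{N-2}(k+1)$. Hence $v_{(k)}\leq Ck^{-1/2}$ and $\log(k+1)\leq C\log(e/v_{(k)})$. Substituting this in the last display proves the theorem.
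\end{IEEEproof}

\section{Sufficiency of the Series Condition}
\label{sufficiency}

Let $A$ and $B$ be $\delta$-close. For $0\leq\theta\leq1$, let $\Phi_\theta$ be the state transition matrix of $A^\theta=(1-\theta)A+\theta B$. Put $X^\theta(t)=\Phi_\theta(t,s)Y$, where $Y$ is either an $N\times c$ row-stochastic matrix or a vector in $[0,1]^N$. The rows of $B(u)-A(u)$ sum to zero, so
\[
 \frac{d}{d\theta}X_i^\theta(t)=\sum_{u=s}^{t-1}\sum_{j,l}\Phi_\theta(t,u+1)_{ij}\,\big(b_{jl}(u)-a_{jl}(u)\big)\big(X_l^\theta(u)-X_j^\theta(u+1)\big).
\]

Consider a \textit{walker} that starts at agent $i$ at time $t$ and moves backward in time, from $(u+1,j)$ to $(u,l)$ with probability $a^\theta_{jl}(u)$. The function $(u,j)\mapsto X_j^\theta(u)$ is harmonic for the walker. Let $v_u^\theta$ be the expected size of its increment between times $u+1$ and $u$. Since $|b_{jl}(u)-a_{jl}(u)|\leq2\delta(u)a_{jl}^\theta(u)$, we have
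\begin{equation}
 \Big|\frac{d}{d\theta}X_i^\theta(t)\Big|\leq2\sum_{u=s}^{t-1}\delta(u)\,v_u^\theta.
\label{derivative}
\end{equation}
Condition (\ref{L}) does not depend on the direction of time, so Section \ref{variation} applies to the walker. Proposition \ref{scalar} immediately gives the following bound.

\begin{corollary}
\label{uniform}
If $\delta(u)\leq\kappa L(u)^{-(N-2)}$ for $s\leq u<t$, where $L$ satisfies (\ref{L}), then
\[
 \|\Phi_\theta(t,s)-\Phi_{\theta'}(t,s)\|_\infty\leq C\kappa\,|\theta-\theta'|.
\]
In particular, if $\delta\leq\epsilon$ on a window of $T$ steps, the two products over that window differ by at most $C\epsilon\log^{N-2}(eT)$.
\end{corollary}

At the critical rate, this bound does not tend to zero as $s\to\infty$. For frames of small defect, however, Proposition \ref{anchored} gives more.

\begin{lemma}
\label{transport}
Let $r(A)\geq c\geq2$, and let $\delta$ satisfy $(S_{N-c})$. For every $\epsilon'>0$, there is a $c$-frame $\Phi_A(t,s)Y$ of defect at most $\epsilon'$ such that
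\[
 \sup_{t\geq s}\|\Phi_A(t,s)Y-\Phi_B(t,s)Y\|_\infty\leq\epsilon'.
\]
\end{lemma}

\begin{IEEEproof}
Let $n=N-c$. If $n\geq1$, put $L(u)=K\delta(u)^{-1/n}$, with $K$ as in (\ref{series}). If $n=0$, put $K=1$ and $L(u)=u+1$. In both cases, $\delta(u)\leq K^nL(u)^{-n}$ and $\sum_ue^{-L(u)}<\infty$.

Let $\epsilon>0$ be small. By Lemma \ref{frames}, there is a frame of defect at most $\epsilon$. Start it at a time $s$ so late that (\ref{L}) holds on $[s,\infty)$ with $L_0=1/\epsilon$. Fix $t\geq s$, and put
\[
 d(\theta)=\max_i|X_i^\theta(t)-X_i^0(t)|.
\]
The column maxima of $X^\theta(t)$ are at least $1-\epsilon-d(\theta)$. By monotonicity, the same is true at all times in $[s,t]$. As long as $\epsilon+d\leq1/4$, Proposition \ref{anchored} and (\ref{derivative}) therefore give
\[
 d(\theta)\leq C_1\int_0^\theta\big(2\epsilon+d(\theta')\big)\,d\theta',
\]
where $C_1$ depends only on $N$ and $K$. Gronwall's inequality yields $2\epsilon+d(\theta)\leq2\epsilon e^{C_1}$. If $2\epsilon e^{C_1}<1/4$, continuity shows that this bound holds up to $\theta=1$. It is independent of $t$ and tends to zero with $\epsilon$.
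\end{IEEEproof}

\begin{IEEEproof}[Proof of sufficiency in Theorems \ref{main} and \ref{rank}]
Assume $(S_{N-c})$, and let $c'=r(A)\geq c$. Then $(S_{N-c'})$ holds, so Lemma \ref{transport} applies with $c'$ and any $\epsilon'\leq1/4$. By Lemma \ref{frames}, the columns of the resulting frame form a basis of $\X(A)$. Moreover, every $x\in\X(A)$ is represented by $\Phi_A(t,s)Yy$ with $\|y\|_\infty\leq2\|x\|$.

The trajectory $\Phi_B(t,s)Yy$ of $B$ lies within $2\epsilon'\|x\|$ of $x$. The subspace $\X(B)$ is finite-dimensional, hence closed, and $\epsilon'$ is arbitrary. Thus $\X(A)\subseteq\X(B)$. In particular $r(B)\geq c$, and exchanging the two chains gives equality. This proves (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in Theorem \ref{rank}.

Now take $c=2$. If either chain has rank at least two, the chains are equivalent by what was just shown. Otherwise, both spaces consist of the constant consensus states. This proves (i)$\Rightarrow$(ii) in Theorem \ref{main}, and (ii) implies both (iii) and (iv).
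\end{IEEEproof}

\section{Necessity of the Series Condition}
\label{necessity}

The following proposition completes the proofs of Theorems \ref{main} and \ref{rank}.

\begin{proposition}
\label{examples}
Let $2\leq c<N$, and suppose that $\delta$ does not satisfy $(S_{N-c})$. Then there are $\delta$-close chains $A$ and $B$ with $r(A)=c-1$ and $r(B)\geq c$. Their diagonal entries are at least $1/2$, and their positive entries are at least $1/6$. If $c=2$, then $A$ is ergodic and $B$ is not class-ergodic.
\end{proposition}

\begin{IEEEproof}
Put $n=N-c$. Call agents $1,\ldots,c$ \textit{leaders} and the other $n$ agents \textit{relays}. We describe the matrices in the order in which the walker uses them. A \textit{move} from $i$ to $j$ with probability $q$ is the identity matrix with row $i$ replaced by $(1-q)\mathbf{e}_i+q\mathbf{e}_j$. The move is \textit{sure} if $q=1$.

\textit{Step 1: Amplifying an error.} Fix an integer $k\geq1$ and $\epsilon\in(0,1]$, and put $\ell=2k\epsilon^{-1/n}$. For $0\leq d\leq n$, we define a \textit{transfer} of order $d$ from an agent $i$ to an agent $j$. It is a sequence of moves that changes only the rows of $i$ and of $d$ further relays. A walker started at $i$ ends at $i$ or at $j$. Each transfer has two $\epsilon$-close versions, whose probabilities $p>p'$ of ending at $j$ satisfy
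\begin{equation}
 e^{-\ell-1}\leq p<1,\qquad 0<p'\leq1/2.
\label{pp}
\end{equation}
We write $\rho_d=\log(p/p')$.

A transfer of order $0$ is a single move, with probability $1/2$ or $e^{-\epsilon}/2$. These versions are $\epsilon$-close because $2-e^{-\epsilon}\leq e^\epsilon$, and $\rho_0=\epsilon$.

Given order $d$, put $\lambda=-\log(1-p)$, $\lambda'=-\log(1-p')$ and $m=\lceil\ell/\lambda\rceil$. A transfer of order $d+1$ consists of a sure move from $i$ to a new relay, then $m$ transfers of order $d$ from that relay back to $i$, and then a sure move from the relay to $j$. Its two probabilities are $e^{-m\lambda'}>e^{-m\lambda}$. They satisfy (\ref{pp}), because $m\lambda\geq\ell$ and $m\lambda'\leq\ell+\lambda'\leq\ell+1$. By convexity, $\lambda'\leq e^{-\rho_d}\lambda$, so
\[
 \rho_{d+1}=m(\lambda-\lambda')\geq\ell(1-e^{-\rho_d})\geq\frac{\ell}{2}\min\{\rho_d,1\}.
\]
Consequently $\rho_n\geq\min\{(\ell/2)^n\epsilon,\ \ell/2\}\geq k$. Since $m\leq\ell e^{\ell+1}+1$ at each stage, a transfer of order $n$ has length at most $e^{C\ell}$.

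\textit{Step 2: Blocks.} A \textit{block} first moves every relay surely to agent $1$. It then performs $\lceil1/p\rceil$ transfers of order $n$ from agent $1$ to agent $2$. In its product matrix, leaders $2,\ldots,c$ have unit rows, and all other rows equal $(1-q)\mathbf{e}_1+q\mathbf{e}_2$. Here
\begin{equation}
 q\geq1-e^{-1}\ \text{ in one version},\qquad q\leq2e^{-k}\ \text{ in the other}.
\label{leak}
\end{equation}

If the block has length $T$, replace each sure move by $\lceil\log_2T\rceil+k+1$ moves of probability $1/2$. This changes the product by at most $2^{-k}$ in $\|\cdot\|_\infty$, and gives the stated bounds on the entries. The final length is at most $\exp(C_2k\epsilon^{-1/n})$, where $C_2$ depends only on $N$.

\textit{Step 3: Placing the blocks.} For every $K>0$ and every $s$, there is $\epsilon\in(0,1]$ such that at least $\exp(K\epsilon^{-1/n})$ times $t\geq s$ satisfy $\delta(t)\geq\epsilon$. Otherwise, for every integer $j\geq1$, fewer than $e^{Kj}$ times $t\geq s$ would have $\delta(t)^{-1/n}\leq j$. The series (\ref{series}) would then converge with the constant $K+1$.

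For $k=1,2,\ldots$, apply this with $K=C_2k$ and with $s$ after the end of the preceding block. Place the $k$th block on the times obtained, in reverse order. Use identity matrices at all other times. Let $A$ use the first version in (\ref{leak}) and $B$ the second. The two chains are $\delta$-close.

\textit{Step 4: Limiting behavior.} In both chains, leaders $2,\ldots,c$ never change their states. Under $A$, the $k$th block contracts the distances of agent $1$ and the relays from agent $2$ by a factor $e^{-1}$, up to an error $O(2^{-k})$. During a block, these agents average only among themselves and with agent $2$. So they all converge to $x_2$, and $r(A)=c-1$.

Under $B$, start a frame at the beginning of block $k_0$, with $Y_i=\mathbf{e}_i$ for the leaders and $Y_i=\mathbf{e}_1$ for the relays. At the end of each subsequent block, the first coordinates of agent $1$ and of the relays are at least $1-\sum_{k\geq k_0}(2e^{-k}+2^{-k})$. For large $k_0$, this is at least $3/4$. Since column maxima are monotone, the frame has defect at most $1/4$, and $r(B)\geq c$.

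Finally, in forward time each block begins with the moves that replace the sure move from the outermost relay to agent $2$. They bring the first coordinate of this relay down to at most $1/4$. That coordinate does not converge, so $B$ is not class-ergodic.
\end{IEEEproof}

\begin{remark}
For $N\geq3$, the exponent in Theorem \ref{martingale} is optimal. An exponent $\alpha\in[0,N-2)$ would give $\sum_{u<T}v_u=O(\log^\alpha T)$. By (\ref{derivative}), the two versions of a block with $c=2$ and $k=5$ would then differ by $O(\epsilon^{1-\alpha/(N-2)})$. This contradicts (\ref{leak}) as $\epsilon\to0$.
\end{remark}

\section{Relationship to Previous Work}
\label{previous}

\subsection{Flow Conditions and Class $\mathcal{P}^*$}

Taking $\delta(t)=1/\log\log(t+16)$ in Proposition \ref{examples} gives the following.

\begin{corollary}
\label{nogo}
For each $N\geq3$, there are chains $A$ and $B$ with the same zero entries, with diagonal entries at least $1/2$, and with $b_{ij}(t)/a_{ij}(t)\to1$ on the positive entries, such that $A$ is ergodic and $B$ is not class-ergodic.
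\end{corollary}

The infinite flow and infinite jet-flow properties, the existence of disjoint independent jets, cut-balance and balanced asymmetry (see \cite{BM} for these notions) are all unchanged when the weights are multiplied by factors bounded above and below. By Corollary \ref{nogo}, no combination of conditions with this invariance characterizes ergodicity or class-ergodicity for general chains.

On the other hand, little precision is needed. By Theorem \ref{main}, one may round the weights at large times $t$ to $(N-2)\log_2\log t+O(1)$ significant binary digits and renormalize the rows, without affecting $\X(A)$.

We next show that the need for precision is caused by the agents of small influence, which Class $\mathcal{P}^*$ excludes. An \textit{absolute probability sequence} consists of probability row vectors with $\pi(t)=\pi(t+1)A(t)$. The chain is in Class $\mathcal{P}^*$ if some such sequence has entries bounded away from zero \cite{TNprod}. This is the case $n=0$ below.

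\begin{proposition}
\label{ocean}
Suppose that $A$ has an absolute probability sequence with at most $n$ entries smaller than a fixed $p^*>0$ at each time. If $\delta(t)=o((\log t)^{-n})$, then every chain $\delta$-close to $A$ is asymptotically equivalent to $A$.
\end{proposition}

\begin{IEEEproof}
We may assume that $p^*\leq1/N$ and $n<N$. Call $(u,i)$ \textit{heavy} if $\pi_i(u)\geq p^*$. Put $L(u)=2\log(u+2)$ and $\kappa_s=\sup_{u\geq s}\delta(u)L(u)^n$, so that $\kappa_s\to0$. Fix $s<t$, and let
\[
 d(\theta)=\max_{s\leq s'\leq t}\|\Phi_\theta(t,s')-\Phi_A(t,s')\|_\infty.
\]
While $d(\theta)\leq p^*/2$, the walker of $A^\theta$ with initial law $\pi(t)$ visits each heavy point with probability at least $p^*/2$.

Consider any $[0,1]$-valued harmonic function on a window $[s',t]$. Choose one heavy point in each interior layer, and apply Lemma \ref{twocopies} with the gate formed by the two extreme layers. Decomposing by the last meeting of two independent walkers at the chosen points gives $(p^*/2)^2\sum_u\gamma_u\leq1$. The interior heavy points are covered by $N$ such choices. So the gate $G$ formed by the heavy points and the extreme layers satisfies $D_G\leq1+4N/(p^*)^2$, from any starting agent.

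This gate has width at most $n$. Lemma \ref{weighted}(a) and (\ref{derivative}) give $d(\theta)\leq C\kappa_s/(p^*)^2$. For large $s$, this is less than $p^*/2$, so by continuity the bound holds up to $\theta=1$. Hence $\sup_{t\geq s}\|\Phi_A(t,s)-\Phi_B(t,s)\|_\infty\to0$ as $s\to\infty$. Since $\X(A)$ and $\X(B)$ are closed, they coincide.
\end{IEEEproof}

\subsection{Weak Ergodicity and Nonlinear Algorithms}

Let $\tau(P)=\max_{i,j}|P_i-P_j|$ be the Dobrushin coefficient. It is submultiplicative and $1$-Lipschitz in $\|\cdot\|_\infty$, and $\osc(Px)\leq\tau(P)\osc(x)$. In the classical theory \cite{Hajnal}, a chain is \textit{weakly ergodic} if $\tau(A(s)A(s+1)\cdots A(t))\to0$ as $t\to\infty$, for every $s$.

\begin{corollary}
Let $N\geq3$. Weak ergodicity passes between all pairs of $\delta$-close chains if and only if $\delta$ satisfies $(S_{N-2})$.
\end{corollary}

\begin{IEEEproof}
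Corollary \ref{uniform} also holds for forward products, since its hypothesis does not depend on the order of the factors. Under $(S_{N-2})$, the products over all sufficiently late windows are therefore Lipschitz in $\theta$, with a common constant $C_3$.

If $A^\theta$ is weakly ergodic, a tail of the time axis splits into windows on which $\tau\leq1/4$. For $|\theta'-\theta|\leq1/(4C_3)$, the same windows have $\tau\leq1/2$ under $A^{\theta'}$, so $A^{\theta'}$ is weakly ergodic. Finitely many such steps lead from $A$ to $B$. For the converse, place the blocks of Proposition \ref{examples}, with $c=2$, in forward order.
\end{IEEEproof}

Our bounds hold for every admissible perturbation, so the errors may depend on the state. This justifies linearization even when the linear system agrees extremely slowly.

\begin{corollary}
Suppose that $\tau(\Phi_A(t,s))\leq C_0(\log s/\log t)^\beta$ for $t\geq s\geq2$. Let $B(t,x)$ be a stochastic matrix that is $C_0\osc(x)^p$-close to $A(t)$ whenever $C_0\osc(x)^p\leq1$, where $p>0$. If $p\beta>N-2$, then $x(t+1)=B(t,x(t))x(t)$ reaches consensus whenever $\osc(x(0))$ is sufficiently small.
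\end{corollary}

\begin{IEEEproof}
Put $n=N-2$. Choose an integer $R\geq2$ with $C_0R^{-\beta}\leq R^{-n/p}/4$, and let $t_k=2^{R^k}$. Suppose that $\osc(x(t_k))\leq\epsilon R^{-kn/p}$. Since $\osc(x(t))$ is non-increasing, Corollary \ref{uniform} shows that the matrices used on $[t_k,t_{k+1})$ have a product with
\[
 \tau\leq R^{-n/p}/4+CC_0\epsilon^pR^n.
\]
For small $\epsilon$, this is at most $R^{-n/p}/2$. The claim follows by induction on $k$.
\end{IEEEproof}

For example, the heading rule linearized in \cite{JLM} replaces $x_i$ by the nearby solution $y$ of $\sum_ja_{ij}(t)\sin(x_j-y)=0$. This is averaging with weights proportional to $a_{ij}(t)\sin(x_j-y)/(x_j-y)$. On a prescribed network, the corollary applies to it with $p=2$.

\subsection{The Coin Problem and Finite-Valued Martingales}
\label{coin}

Brody and Verbin \cite{BV} showed that a read-once branching program of width $N$ and length $T$ cannot detect a bias smaller than $(\log T)^{-O(N)}$ in a coin. Steinberger \cite{Steinberger} found the sharp order $(\log T)^{-(N-2)}$. Cohen, Ganor and Raz \cite{CGR} extended this to adaptively biased bits, and Steinke, Vadhan and Wan \cite{SVW} proved the corresponding bound for first-level Fourier coefficients. The last sentence of Corollary \ref{uniform} is the counterpart of these results for arbitrary stochastic matrices. The transfers of Section \ref{necessity} are a Markov chain version of the nested AND--OR formulas that solve the coin problem; see \cite{BV}.

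Such finite-horizon bounds can be summed over the windows $[2^{2^m},2^{2^{m+1}})$ when $\delta$ is monotone and somewhat smaller than the critical rate. At the critical rate, however, every window contributes a constant. The exact criterion, its validity without monotonicity, and the exponents $N-c$ come from Proposition \ref{anchored}. Our use of two independent copies is related to the pairwise-distance potential in the weight lemma of Braverman, Rao, Raz and Yehudayoff \cite{BRRY}, which concerns doubly stochastic transitions.

Sonin's proof of the D-S Theorem finds moving levels that a finite-valued martingale crosses finitely often in expectation \cite{Sonin}. Gordon and Sonin \cite{GS} showed that, with four values, every constant level in $(0,1)$ can have an infinite expected number of crossings. The expected variation $\sum_tv_t$ is then infinite. Theorem \ref{martingale} gives the sharp logarithmic correction that makes it finite.

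\section{The Continuous Time Case}
\label{continuous}

Consider $\dot x=A(t)x$, where $A(t)$ is locally integrable and has zero row sums and non-negative off-diagonal entries. Trajectories, rank and asymptotic equivalence are defined as before.

\begin{theorem}
Let $2\leq c<N$. Let $0=t_0<t_1<\cdots$ tend to infinity, with
\[
 \int_{t_k}^{t_{k+1}}\sum_{i\neq j}a_{ij}(t)\,dt\leq\Lambda,\qquad\forall k.
\]
Let $B$ be a second chain of this kind, with $e^{-\delta_k}a_{ij}(t)\leq b_{ij}(t)\leq e^{\delta_k}a_{ij}(t)$ for $i\neq j$ and $t\in[t_k,t_{k+1})$. If $\{\delta_k\}$ satisfies $(S_{N-c})$, and if either $r(A)\geq c$ or $c=2$, then $A$ and $B$ are asymptotically equivalent. If $\{\delta_k\}$ does not satisfy $(S_{N-c})$, there are such chains, with $t_k=k$ and $\Lambda=1$, exactly one of which has rank at least $c$.
\end{theorem}

\begin{IEEEproof}
Fix $t\in[t_k,t_{k+1}]$. The entry $\Phi_A(t,t_k)_{ij}$ is the total weight of the backward jump paths from $i$ to $j$. The weight of a path is the product of its jump rates, multiplied by a holding factor in $[e^{-\Lambda},1]$. Let $g$ be the sum over self-avoiding paths of the products of the rates, integrated over the jump times. Then $\Phi_A(t,t_k)_{ij}\geq e^{-\Lambda}g$.

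Every path is a self-avoiding path with loops inserted between its jumps. If each jump is given an extra factor $e$, the loops contribute at most $\exp(e\Lambda)$ altogether. The total weight is then at most $e^{N-1}\exp(e\Lambda)\,g$. Thus, when $g>0$, the number $m$ of jumps satisfies $\E e^m\leq C_4$ under the normalized weights, where $C_4$ depends only on $N$ and $\Lambda$. When $g=0$, the entry vanishes for both chains.

Passing from $A$ to $B$ multiplies the weight of a path by at most $\exp(\delta_km+2\delta_k\Lambda)$. Jensen's inequality gives
\[
 \Phi_B(t,t_k)_{ij}\leq\big(C_4e^{2\Lambda}\big)^{\delta_k}\,\Phi_A(t,t_k)_{ij}.
\]
The same argument applies with the chains exchanged and $e\Lambda$ in place of $\Lambda$. Hence the discrete chains $\Phi_A(t_{k+1},t_k)$ and $\Phi_B(t_{k+1},t_k)$ are $O(\delta_k)$-close for large $k$. Condition $(S_n)$ is unaffected by constant factors, so Theorems \ref{main} and \ref{rank} give equivalence along $\{t_k\}$. It extends to the intermediate times because $\delta_k\to0$.

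For the converse, apply Proposition \ref{examples} to $\{\delta_k/2\}$. A move with probability $q\leq1/2$ is the transition matrix, over a unit interval, of a single rate $-\log(1-q)$. The derivative of the logarithm of this rate with respect to $\log q$ is at most $2$. The resulting rates therefore agree within factors $e^{\pm\delta_k}$.
\end{IEEEproof}

\section{Conclusion}
\label{conclusion}

We determined all sequences of relative errors under which the limiting behavior of an arbitrary linear consensus algorithm is stable. One series test governs consensus, multiple consensus and the asymptotic behavior of individual trajectories. The same test, with exponent $N-c$, governs the presence of $c$ jets in the D-S Theorem. Consequently, the jet-flow characterization of \cite{BM} has no extension to all chains that depends only on the orders of magnitude of the weights. The additional information that is needed amounts to about $(N-2)\log_2\log t$ binary digits per weight at time $t$. The best dependence on $N$ of the constant in Theorem \ref{martingale} remains open.

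\begin{thebibliography}{99}

\bibitem{CS} S.~Chatterjee and E.~Seneta, ``Towards consensus: Some convergence theorems on repeated averaging,'' \textit{J. Appl. Probab.}, vol.~14, 1977.

\bibitem{JLM} A.~Jadbabaie, J.~Lin, and A.~S. Morse, ``Coordination of groups of mobile autonomous agents using nearest neighbor rules,'' \textit{IEEE Trans. Autom. Control}, vol.~48, 2003.

\bibitem{Moreau} L.~Moreau, ``Stability of multiagent systems with time-dependent communication links,'' \textit{IEEE Trans. Autom. Control}, vol.~50, 2005.

\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis, ``Convergence of type-symmetric and cut-balanced consensus seeking systems,'' \textit{IEEE Trans. Autom. Control}, vol.~58, 2013.

\bibitem{TNprod} B.~Touri and A.~Nedi\'c, ``Product of random stochastic matrices,'' \textit{IEEE Trans. Autom. Control}, vol.~59, 2014.

\bibitem{Sonin} I.~M. Sonin, ``The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems,'' in \textit{Markov Processes and Related Topics: A Festschrift for Thomas G. Kurtz}, IMS Collections, vol.~4, 2008.

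\bibitem{BM} S.~Bolouki and R.~P. Malham\'e, ``Consensus algorithms and the decomposition-separation theorem,'' arXiv:1303.6674.

\bibitem{Hajnal} J.~Hajnal, ``The ergodic properties of non-homogeneous finite Markov chains,'' \textit{Proc. Cambridge Philos. Soc.}, vol.~52, 1956.

\bibitem{TNapprox} B.~Touri and A.~Nedi\'c, ``On approximations and ergodicity classes in random chains,'' \textit{IEEE Trans. Autom. Control}, vol.~57, 2012; arXiv:1009.0851.

\bibitem{Levinson} N.~Levinson, ``The asymptotic behavior of a system of linear differential equations,'' \textit{Amer. J. Math.}, vol.~68, 1946.

\bibitem{BV} J.~Brody and E.~Verbin, ``The coin problem and pseudorandomness for branching programs,'' in \textit{Proc. IEEE FOCS}, 2010.

\bibitem{Steinberger} J.~Steinberger, ``The distinguishability of product distributions by read-once branching programs,'' in \textit{Proc. IEEE Conf. Computational Complexity}, 2013.

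\bibitem{CGR} G.~Cohen, A.~Ganor, and R.~Raz, ``Two sides of the coin problem,'' ECCC Report TR14-023, 2014.

\bibitem{SVW} T.~Steinke, S.~Vadhan, and A.~Wan, ``Pseudorandomness and Fourier growth bounds for width 3 branching programs,'' arXiv:1405.7028.

\bibitem{BMSM} S.~Bolouki, R.~P. Malham\'e, M.~Siami, and N.~Motee, ``\'Eminence grise coalitions: On the shaping of public opinion,'' arXiv:1409.7091.

\bibitem{Blackwell} D.~Blackwell, ``Finite non-homogeneous chains,'' \textit{Ann. of Math.}, vol.~46, 1945.

\bibitem{BRRY} M.~Braverman, A.~Rao, R.~Raz, and A.~Yehudayoff, ``Pseudorandom generators for regular branching programs,'' \textit{SIAM J. Comput.}, vol.~43, 2014.

\bibitem{GS} A.~Gordon and I.~M. Sonin, ``The expected number of intersections of a four valued bounded martingale with any level may be infinite,'' in \textit{Optimality and Risk: Modern Trends in Mathematical Finance}, Springer, 2009.

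\end{thebibliography}

\end{document}
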